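\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sym{\mathbb{S}}
\def\cP{\mathcal{P}}
\def\tr{\operatorname{tr}}

\begin{document}

\title[The minimal stencil width of monotone schemes]{The minimal stencil width of monotone finite difference schemes for elliptic equations in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the stencil width needed in the Motzkin--Wasow theorem on monotone finite difference schemes. First, we prove that every symmetric positive definite $d\times d$ matrix with condition number at most $(m+\sqrt{m^2+1})^2$ is a nonnegative combination of matrices $ee^T$ with $e\in\{-m,\dots,m\}^d$. The bound is sharp for every $d\geq2$ and $m\geq1$. As a result, the least width that serves all linear or fully nonlinear operators with ellipticity ratio $\kappa>1$ is $\lceil(\kappa-1)/(2\sqrt\kappa)\rceil$, whatever the dimension. In particular, the compact $3^d$-point stencil serves all of them exactly when $\kappa\leq3+2\sqrt2$. Second, we find the largest explicit time step and the least artificial viscosity for a given width. These do not depend on the dimension either. Below the threshold, the weights can be computed with a number of operations polynomial in $d$.

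\vskip 10pt
\noindent{\bf Keywords.} monotone scheme, wide stencil, anisotropic diffusion, fully nonlinear elliptic equation, discrete maximum principle

\vskip 10pt
\noindent{\bf AMS subject classifications.} 65N06, 65M06, 35J60, 52A40.
\end{abstract}
\maketitle

\section{Introduction}

For second order elliptic equations, monotonicity of a difference scheme yields the discrete maximum principle, and it is the main hypothesis in the theory of convergence to viscosity solutions \cite{BS}. It is hard to achieve on a small stencil when the diffusion is anisotropic. In 1953, Motzkin and Wasow \cite{MW} showed that no fixed stencil admits consistent monotone schemes for all elliptic operators, while a wide enough stencil does so once the ellipticity ratio $\kappa$ is bounded. This leaves the question of how wide the stencil has to be. Kuo and Trudinger \cite{KT} extended the construction to fully nonlinear equations and gave an explicit bound on the width. Kocan \cite{Kocan} improved the bound by Diophantine approximation, see the survey \cite[Section 3.4]{NSZ}. Bonnans and Zidani \cite{BZ} studied the cone of matrices that a given stencil can represent.

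In two dimensions the question is well understood, since the lattice directions can be ordered by their slopes. We refer to \cite{GJ,Kocan,Weickert,BOZ,Mirebeau,NH,Reisinger}, and in particular to Weickert \cite{Weickert} for the bound $\kappa\leq3+2\sqrt2$ on the nine-point stencil and for its analogue on wider stencils. In three dimensions, Fehrenbach and Mirebeau \cite{FM} constructed sparse stencils by lattice basis reduction. More recently, Bonnans, Bonnet and Mirebeau \cite{BBM} used Voronoi's first reduction to obtain stencils of radius $C(d)\sqrt\kappa$ in dimension $d$. This has the right order in $\kappa$, but the constant depends on the dimension. To our knowledge, the least width has not been determined for $d\geq3$, and no bound independent of $d$ has been available.

In this paper, we first answer the question for all $d\geq 2$ and all $\kappa$. The stencil $\{-m,\dots,m\}^d$ admits consistent monotone schemes for all operators with ellipticity ratio $\kappa$ if and only if
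\begin{equation}\label{kappa}
\kappa\leq\kappa_m:=\big(m+\sqrt{m^2+1}\big)^2.
\end{equation}
Thus the obstruction known in the plane is the worst one in every dimension. By duality, the problem is to find a point of the stencil at which a given quadratic form is large. We find a point of the cube $[-m,m]^d$ and round it by a product of one-dimensional rules. The point is produced by an induction over the eigenvalues of the form, which follows the argument of Ball and Prodromou \cite{BP} for sections of the cube. The new step is to carry the rounding error through this induction, so that the lattice is cut into cells only in those coordinates whose error still has to be paid for. No constant is lost in this way.

Second, we draw the consequences for difference schemes. We treat fully nonlinear operators and operators in divergence form. For parabolic equations with diffusion bounded by $\Lambda$, the explicit scheme is monotone under the condition $2\Lambda\Delta t\leq m^2h^2$, which is optimal and contains no factor of $d$. For degenerate operators we find the least artificial viscosity. Besides, the proof is constructive, and it gives the weights without listing the $(2m+1)^d$ points of the stencil.

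The paper proceeds as follows. In Section \ref{sec:schemes}, we define the schemes and show that \eqref{kappa} is necessary. In Section \ref{sec:decomposition}, we prove the matrix decomposition. In Section \ref{sec:minimal}, we construct the schemes of minimal width. In Section \ref{sec:algorithm}, we compute the weights. The last section contains some examples.

\section{Monotone schemes and their stencils}\label{sec:schemes}

Let $\Sym$ be the space of real symmetric $d\times d$ matrices, with the inner product $A:B=\tr(AB)$ and the associated norm $\|\cdot\|_F$. The Euclidean norm of a vector is $|\cdot|$, and $\|\cdot\|$ is the spectral norm of a matrix. For $t\in\R$ we write $t^{\pm}=\max\{\pm t,0\}$. For $B\in\Sym$ we write $B=B_+-B_-$, where $B_\pm$ are positive semidefinite and $B_+B_-=0$. Given $0\leq\lambda\leq\Lambda$, let $\Sym(\lambda,\Lambda)$ consist of the matrices in $\Sym$ whose eigenvalues lie in $[\lambda,\Lambda]$. Pucci's maximal operator is
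\begin{equation}\label{pucci}
\cP_{\lambda,\Lambda}(B):=\max_{A\in\Sym(\lambda,\Lambda)}A:B=\Lambda\tr B_+-\lambda\tr B_-.
\end{equation}
For $\lambda>0$, a function $F:\Sym\to\R$ is called $(\lambda,\Lambda)$-elliptic if
\begin{equation}\label{elliptic}
F(M)-F(N)\leq\cP_{\lambda,\Lambda}(M-N)\quad\text{for all }M,N\in\Sym.
\end{equation}
Its ellipticity ratio is $\kappa=\Lambda/\lambda$. This class contains the linear operators $F(M)=A:M$ with $A\in\Sym(\lambda,\Lambda)$ and the Bellman and Isaacs operators built from them.

\subsection{The discrete operators}
For an integer $m\geq1$, the stencil of width $m$ is
\[
Z_m:=\{-m,\dots,m\}^d,\qquad Z_m^*:=Z_m\setminus\{0\}.
\]
A \emph{scheme of width $m$} assigns to each mesh size $h>0$ an operator $F_h$ such that $F_h[u](x)$ is a function, possibly nonlinear, of the values $u(x+he)$, $e\in Z_m$. The scheme is
\begin{itemize}
\item \emph{monotone} if $F_h[u](x)$ is nondecreasing in $u(x+he)$ for each $e\in Z_m^*$;
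\item \emph{consistent} with $F$ if $F_h[q](0)\to F(D^2q)$ as $h\to0$ for every polynomial $q$ of degree at most two.
\end{itemize}
We use the second differences
\[
\delta_e^2u(x):=h^{-2}\big(u(x+he)-2u(x)+u(x-he)\big).
\]
If a matrix has a decomposition
\begin{equation}\label{decomp}
A=\sum_{e\in Z_m^*}w_e\,ee^T\qquad\text{with all }w_e\geq0,
\end{equation}
then $\sum_ew_e\delta_e^2$ is a monotone scheme of width $m$ which is consistent with $F(M)=A:M$.

Throughout the paper, $\kappa_m$ is the number in \eqref{kappa} and
\begin{equation}\label{tau}
\tau:=\kappa_m-1=2m\sqrt{\kappa_m}.
\end{equation}

\subsection{A necessary condition}
The following obstruction is the classical one in the plane. For $d\geq2$, define $M_*\in\Sym$ by
\[
x^TM_*x=x_2(mx_2-x_1).
\]
If $e\in Z_m$, then $me_2^2\geq m|e_2|\geq e_1e_2$. Hence
\begin{equation}\label{Mstar}
e^TM_*e\geq0\quad\text{for all }e\in Z_m.
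\end{equation}
The nonzero eigenvalues of $M_*$ are $-\mu_*$ and $\kappa_m\mu_*$, where $\mu_*=(\sqrt{m^2+1}-m)/2$. Let $v_*$ be a unit eigenvector for $-\mu_*$. The matrix $A_*:=\lambda I+(\Lambda-\lambda)v_*v_*^T$ belongs to $\Sym(\lambda,\Lambda)$ and satisfies
\begin{equation}\label{Astar}
A_*:M_*=\mu_*(\kappa_m\lambda-\Lambda).
\end{equation}

\begin{lemma}\label{lem:necessary}
Let $d\geq2$ and $\Lambda>\kappa_m\lambda>0$. Then $A_*$ has no decomposition \eqref{decomp}. Moreover, no monotone scheme of width $m$ is consistent with $F(M)=A_*:M$ or with $F=\cP_{\lambda,\Lambda}$.
\end{lemma}
\begin{proof}
By \eqref{Astar} we have $A_*:M_*<0$, so \eqref{Mstar} excludes \eqref{decomp}. Let $q(x)=-\frac12x^TM_*x$. Then $q(0)=0$ and $q\leq0$ on $hZ_m$. A monotone scheme satisfies $F_h[q](0)\leq F_h[0](0)$, and consistency gives $F(-M_*)\leq F(0)=0$. On the other hand, both operators satisfy $F(-M_*)\geq-A_*:M_*>0$.
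\end{proof}

\section{The decomposition of matrices on the stencil}\label{sec:decomposition}

In this section we show that \eqref{decomp} exists whenever the condition number of $A$ is at most $\kappa_m$. We start with the rounding error in one dimension. Define
\[
\rho(t):=(t-\lfloor t\rfloor)(\lceil t\rceil-t).
\]
This is the variance of the random variable with mean $t$ and values in $\{\lfloor t\rfloor,\lceil t\rceil\}$. It vanishes at the integers and is concave between any two consecutive integers.

\begin{lemma}\label{lem:oned}
For all $t\in\R$, we have $\tau\rho(t)\leq m^2+t^2$.
\end{lemma}
\begin{proof}
Let $r$ be the distance from $t$ to $\Z$. Then $\rho(t)=r(1-r)$ and $r\leq|t|$. By \eqref{tau},
\[
m^2+r^2-\tau r(1-r)=\kappa_mr^2-2m\sqrt{\kappa_m}\,r+m^2=(\sqrt{\kappa_m}\,r-m)^2\geq0.\qedhere
\]
\end{proof}

The next two lemmas are standard. We include the proofs because their steps are counted in Section \ref{sec:algorithm}.

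\begin{lemma}\label{lem:round}
Let $B\in\Sym$, and let $Y$ be a random vector in $\R^d$ with independent components, each of which takes at most two values. Let $x$ be the mean of $Y$. Then some value $y$ of $Y$ satisfies
\[
y^TBy\geq x^TBx+\sum_{j=1}^dB_{jj}\operatorname{Var}(Y_j).
\]
\end{lemma}
\begin{proof}
By independence, the right-hand side is the expectation of $Y^TBY$. For $j=1,\dots,d$ in turn, fix $Y_j$ at a value that gives the larger conditional expectation. The expectation never decreases.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $E\subset\R^d$ be a subspace of dimension $k$, let $I_1,\dots,I_d$ be compact intervals, and let $\Phi$ be convex on $K:=E\cap(I_1\times\dots\times I_d)$. For any $x'\in K$ there is $x\in K$ such that $\Phi(x)\geq\Phi(x')$ and the set
\[
T(x):=\{j\ |\ x_j\text{ is an endpoint of }I_j\}
\]
has at least $k$ elements.
\end{lemma}
\begin{proof}
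Start with $x=x'$. If $|T(x)|<k$, there is a nonzero $v\in E$ with $v_j=0$ for all $j\in T(x)$. The line $x+\R v$ meets $K$ in a segment, and by convexity $\Phi\geq\Phi(x)$ at one of its ends. Move $x$ to that end. The set $T(x)$ keeps its elements and gains at least one. After at most $k$ moves we have $|T(x)|\geq k$.
\end{proof}

The following lemma is the key to the paper. When all $\omega_j$ vanish, it is the theorem of Ball and Prodromou \cite{BP} that the maximum of $x^TBx$ on $[-1,1]^d$ is at least $\tr B_+$.

\begin{lemma}\label{lem:key}
Let $B\in\Sym$ and $\omega_1,\dots,\omega_d\geq0$. There exists $x\in[-m,m]^d$ such that
\begin{equation}\label{key}
x^TBx-\tau\sum_{j=1}^d\omega_j\rho(x_j)\geq m^2\Big(\tr B_+-\sum_{j=1}^d\omega_j\Big).
\end{equation}
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_d$ be orthonormal eigenvectors of $B$ with eigenvalues $\mu_1,\dots,\mu_d$. For a level $s\geq0$, define
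\begin{gather*}
E_s:=\operatorname{span}\{v_i\ |\ \mu_i>s\},\qquad J_s:=\{j\ |\ \omega_j>s\},\\
\Phi_s(x):=\sum_{i=1}^d(\mu_i-s)^+(v_i^Tx)^2-\tau\sum_{j=1}^d(\omega_j-s)^+\rho(x_j),\\
\theta_s:=m^2\Big(\sum_{i=1}^d(\mu_i-s)^+-\sum_{j=1}^d(\omega_j-s)^+\Big).
\end{gather*}
Let $0=s_0<s_1<\dots<s_L$ be the distinct numbers among $0$, the $\mu_i^+$ and the $\omega_j$. Note that $L\leq2d$. We prove by downward induction that for each $s\in\{s_0,\dots,s_L\}$
\begin{equation}\label{claim}
\text{there is }x\in E_s\cap[-m,m]^d\text{ with }\Phi_s(x)\geq\theta_s.
\end{equation}
For $s=0$ this gives \eqref{key}, because the first sum in $\Phi_0(x)$ equals $x^TBx$ when $x\in E_0$.

For $s=s_L$ both $\Phi_s$ and $\theta_s$ vanish, and we take $x=0$. Now let $s<s'$ be consecutive levels, and suppose that $x'$ satisfies \eqref{claim} at the level $s'$. Write $J=J_s$ and $k=\dim E_s$. None of the $\mu_i$ and $\omega_j$ lies strictly between $s$ and $s'$. Therefore
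\begin{align}
\Phi_s(x)&=\Phi_{s'}(x)+(s'-s)\Big(|x|^2-\tau\sum_{j\in J}\rho(x_j)\Big)\quad\text{for }x\in E_s,\label{stepPhi}\\
\theta_s&=\theta_{s'}+(s'-s)\,m^2(k-|J|).\label{stepTheta}
\end{align}

First, we choose a cell that contains $x'$. For $j\notin J$, let $I_j=[-m,m]$. For $j\in J$, let $I_j\subset[-m,m]$ be an interval of length one with integer endpoints that contains $x_j'$. Since $E_{s'}\subset E_s$, the point $x'$ lies in $K=E_s\cap(I_1\times\dots\times I_d)$. The first sum in $\Phi_{s'}$ is a positive semidefinite form. The second sum involves only indices $j\in J$, and for these $\rho$ is concave on $I_j$. Thus $\Phi_{s'}$ is convex on $K$. Lemma \ref{lem:vertex} gives $x\in K$ such that
\begin{equation}\label{moved}
\Phi_{s'}(x)\geq\Phi_{s'}(x')\geq\theta_{s'}\quad\text{and}\quad|T|\geq k,\quad\text{where }T=T(x).
\end{equation}

Second, we estimate the contribution of each coordinate to the bracket in \eqref{stepPhi}. There are four cases.
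\begin{itemize}
\item[(1)] If $j\in T\setminus J$, then $x_j=\pm m$ and the contribution is $m^2$.
\item[(2)] If $j\in T\cap J$, then $x_j$ is an integer and the contribution is $x_j^2\geq0$.
\item[(3)] If $j\in J\setminus T$, the contribution is $x_j^2-\tau\rho(x_j)\geq-m^2$ by Lemma \ref{lem:oned}.
\item[(4)] If $j\notin T\cup J$, the contribution is $x_j^2\geq0$.
\end{itemize}
Summing up, we obtain
\[
|x|^2-\tau\sum_{j\in J}\rho(x_j)\geq m^2\big(|T\setminus J|-|J\setminus T|\big)=m^2(|T|-|J|)\geq m^2(k-|J|).
\]
Together with \eqref{stepPhi}, \eqref{stepTheta} and \eqref{moved}, this gives $\Phi_s(x)\geq\theta_s$ and closes the induction.
\end{proof}

We now pass from the cube to the stencil.

\begin{lemma}\label{lem:dual}
For any $B\in\Sym$ there exists $e\in Z_m$ such that
\begin{equation}\label{dual}
e^TBe\geq m^2\big(\tr B_+-\kappa_m^{-1}\tr B_-\big).
\end{equation}
\end{lemma}
\begin{proof}
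Let $\beta^\pm=\sum_j(B_{jj})^\pm$, so that $\beta^+-\beta^-=\tr B$. Take $x$ from Lemma \ref{lem:key} with $\omega_j=(B_{jj})^-/\tau$. Apply Lemma \ref{lem:round} with $Y_j\in\{\lfloor x_j\rfloor,\lceil x_j\rceil\}$ of mean $x_j$. We get $y\in Z_m$ with
\[
y^TBy\geq x^TBx-\sum_{j=1}^d(B_{jj})^-\rho(x_j)\geq m^2\big(\tr B_+-\beta^-/\tau\big).
\]
Apply Lemma \ref{lem:round} again, now with $Y_j=\pm m$ with equal probabilities if $B_{jj}>0$, and $Y_j=0$ otherwise. We get $z\in Z_m$ with $z^TBz\geq m^2\beta^+$. Hence
\[
\tau\,y^TBy+z^TBz\geq m^2(\tau\tr B_++\tr B)=m^2(\kappa_m\tr B_+-\tr B_-).
\]
Since $\tau+1=\kappa_m$, one of $y$ and $z$ satisfies \eqref{dual}.
\end{proof}

\begin{theorem}\label{thm:decomp}
Let $d,m\geq1$ and $\Lambda>0$. Every $A\in\Sym(\Lambda/\kappa_m,\Lambda)$ has a decomposition \eqref{decomp} with at most $d(d+1)/2$ nonzero weights and with
\begin{equation}\label{mass}
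\sum_{e\in Z_m^*}w_e\leq\frac{\Lambda}{m^2}.
\end{equation}
\end{theorem}
\begin{proof}
By scaling we may assume that $\Lambda=m^2$. Let $\mathcal C$ be the convex hull of the matrices $ee^T$, $e\in Z_m$. If $A\notin\mathcal C$, there is $B\in\Sym$ such that $A:B>e^TBe$ for all $e\in Z_m$. By \eqref{pucci}, $A:B$ is at most the right-hand side of \eqref{dual}, which contradicts Lemma \ref{lem:dual}. Thus $A\in\mathcal C$. Dropping the term $e=0$ gives \eqref{decomp} and \eqref{mass}.

Suppose that more than $d(d+1)/2$ weights are nonzero. Then the corresponding matrices satisfy a nontrivial relation $\sum_ec_e\,ee^T=0$. We choose its sign so that $\sum_ec_e\geq0$, and then some $c_e$ is positive. Replace $w$ by $w-tc$ with the largest $t$ for which all weights stay nonnegative. This removes a term and does not increase the sum of the weights. We repeat this step as long as needed.
\end{proof}

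\begin{remark}
Both constants are optimal. For $\kappa_m$ and $d\geq2$ this is Lemma \ref{lem:necessary}. For \eqref{mass}, take $A=\Lambda I$ and note that $\Lambda=\sum_ew_ee_1^2\leq m^2\sum_ew_e$. In the language of Markov chains, the theorem says that every matrix in $\Sym(m^2/\kappa_m,m^2)$ is the covariance of a symmetric random vector with values in $Z_m$.
\end{remark}

\begin{remark}
If we use only the case $\omega=0$ of Lemma \ref{lem:key} and the bound $\rho\leq1/4$, the same proof gives the theorem with $4m^2+1$ in place of $\kappa_m$. The weights $\omega_j$ are needed to reach the exact threshold.
\end{remark}

\section{Monotone schemes of minimal width}\label{sec:minimal}

\subsection{Fully nonlinear operators}
It is known that a uniformly elliptic operator can be written as a monotone function of finitely many pure second derivatives, see Kuo and Trudinger \cite{KT} and Krylov \cite{Krylov11}. Theorem \ref{thm:decomp} allows us to take the directions in $Z_m$. The formula below is a form of McShane's extension \cite{McShane}. Let $\ell(M):=(e^TMe)_{e\in Z_m^*}$ for $M\in\Sym$.

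\begin{lemma}\label{lem:G}
Let $F$ be $(\lambda,\Lambda)$-elliptic with $\Lambda/\lambda\leq\kappa_m$. There is a function $G:\R^{Z_m^*}\to\R$ such that $G(\ell(M))=F(M)$ for all $M\in\Sym$ and
\begin{equation}\label{Glip}
G(z)-G(z')\leq\frac{\Lambda}{m^2}\max_{e\in Z_m^*}(z_e-z_e')^+\quad\text{for all }z,z'.
\end{equation}
\end{lemma}
\begin{proof}
Let $W$ be the compact set of nonnegative weights $w$ that satisfy \eqref{mass} and $\sum_ew_e\,ee^T\in\Sym(\lambda,\Lambda)$. Define the subadditive function $p(z):=\max_{w\in W}\sum_ew_ez_e$. By Theorem \ref{thm:decomp}, every matrix in $\Sym(\lambda,\Lambda)$ comes from some $w\in W$. Therefore $p(\ell(M))=\cP_{\lambda,\Lambda}(M)$. We set
\[
G(z):=\inf_{N\in\Sym}\big\{F(N)+p(z-\ell(N))\big\}.
\]
The infimum is finite, since subadditivity and \eqref{elliptic} give
\[
F(N)+p(z-\ell(N))\geq F(N)+\cP_{\lambda,\Lambda}(-N)-p(-z)\geq F(0)-p(-z).
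\]
For $z=\ell(M)$, each term in the infimum is at least $F(M)$ by \eqref{elliptic}, and $N=M$ gives equality. Finally, $G(z)-G(z')\leq p(z-z')$, and \eqref{mass} yields \eqref{Glip}.
\end{proof}

With this function we define the scheme
\begin{equation}\label{scheme}
F_h[u](x):=G\big((\delta_e^2u(x))_{e\in Z_m^*}\big).
\end{equation}
If $F$ also depends on $x$, the construction is carried out at each point separately.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $m\geq1$, $0<\lambda\leq\Lambda$ and $\kappa=\Lambda/\lambda$. The following statements are equivalent.
\begin{itemize}
\item[(1)] $\kappa\leq\kappa_m$.
\item[(2)] Every $A\in\Sym(\lambda,\Lambda)$ has a decomposition \eqref{decomp}.
\item[(3)] Every $(\lambda,\Lambda)$-elliptic operator has a consistent monotone scheme of width $m$.
\item[(4)] Every linear $(\lambda,\Lambda)$-elliptic operator has such a scheme.
\item[(5)] The operator $\cP_{\lambda,\Lambda}$ has such a scheme.
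\end{itemize}
Consequently, in every dimension $d\geq2$ the least width for which these statements hold is
\begin{equation}\label{width}
m(\kappa)=\max\Big\{1,\Big\lceil\frac{\kappa-1}{2\sqrt\kappa}\Big\rceil\Big\}.
\end{equation}
\end{theorem}
\begin{proof}
Assume (1). Then (2) is Theorem \ref{thm:decomp}. By \eqref{Glip}, $G$ is nondecreasing, so the scheme \eqref{scheme} is monotone. It is exact on quadratic polynomials $q$, since $\delta_e^2q=e^TD^2q\,e$. This gives (3), and hence (4) and (5). If (1) fails, Lemma \ref{lem:necessary} shows that (2)--(5) all fail. Finally, (1) is equivalent to $\sqrt\kappa-1/\sqrt\kappa\leq2m$, which gives \eqref{width}.
\end{proof}

\subsection{The explicit scheme for parabolic equations}
For the equation $u_t=F(D^2u)$ in $\R^d$, we consider the iteration
\begin{equation}\label{explicit}
u_h^{n+1}=S[u_h^n]:=u_h^n+\Delta t\,F_h[u_h^n]\quad\text{on }h\Z^d,\qquad u_h^0=u(0,\cdot),
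\end{equation}
with $F_h$ from \eqref{scheme}. Let $|u|_4$ be the supremum in space and time of $\sum_{i,j,k,l}|\partial_i\partial_j\partial_k\partial_lu|$.

\begin{theorem}\label{thm:cfl}
Let $F$ be $(\lambda,\Lambda)$-elliptic with $\Lambda/\lambda\leq\kappa_m$, and suppose that
\begin{equation}\label{cfl}
2\Lambda\Delta t\leq m^2h^2.
\end{equation}
Then $S$ preserves order. If the solution $u$ is bounded and has bounded continuous derivatives up to order four in space and order two in time, then
\begin{equation}\label{error}
\sup_{h\Z^d}|u(n\Delta t,\cdot)-u_h^n|\leq n\Delta t\Big(\frac{\Delta t}{2}\sup|u_{tt}|+\frac{\Lambda m^2h^2}{12}|u|_4\Big).
\end{equation}
\end{theorem}
\begin{proof}
Let $f\leq g$ be grid functions. Then $\delta_e^2(f-g)(x)\leq2h^{-2}(g-f)(x)$ for all $e$. By \eqref{Glip} and \eqref{cfl},
\[
\Delta t\big(F_h[f]-F_h[g]\big)\leq\frac{2\Lambda\Delta t}{m^2h^2}(g-f)\leq g-f,
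\]
that is, $S[f]\leq S[g]$. Since $S$ also commutes with the addition of constants, it is nonexpansive in the maximum norm. Taylor's formula gives $|\delta_e^2u-e^TD^2u\,e|\leq m^4h^2|u|_4/12$ for $e\in Z_m$. With Lemma \ref{lem:G}, we obtain
\[
\big|F_h[u]-F(D^2u)\big|\leq\frac{\Lambda m^2h^2}{12}|u|_4.
\]
Hence the error committed in one step is at most $\Delta t$ times the bracket in \eqref{error}. Summing over the steps gives the result.
\end{proof}

\begin{remark}
Condition \eqref{cfl} cannot be relaxed. Let $S$ be any order preserving one-step scheme of width $m$ for $u_t=\Lambda\Delta u$ that reproduces the solutions $u=\mathrm{const}$ and $u=x_1^2+2\Lambda t$. Since $x_1^2\leq m^2h^2$ on $hZ_m$, we have $2\Lambda\Delta t=S[x_1^2](0)\leq m^2h^2$. For comparison, the usual $(2d+1)$-point scheme for this equation requires $2d\Lambda\Delta t\leq h^2$.
\end{remark}

\subsection{Operators in divergence form}
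For $\operatorname{div}(A\nabla u)$, the weights have to depend smoothly on the matrix, see \cite{Krylov08,NH,BBM}. This costs no additional width. Let $\mathcal U_m$ be the open set of positive definite matrices with condition number less than $\kappa_m$. We use the classical weights of maximal entropy.

\begin{theorem}\label{thm:div}
There are real analytic functions $w_e:\mathcal U_m\to(0,\infty)$, $e\in Z_m^*$, such that $A=\sum_ew_e(A)\,ee^T$ on $\mathcal U_m$. If $A\in C^3(\R^d;\mathcal U_m)$, the operator
\[
L_hu(x):=h^{-2}\sum_{e\in Z_m^*}\sum_{\pm}w_e\big(A(x\pm\tfrac h2e)\big)\big(u(x\pm he)-u(x)\big)
\]
is symmetric and monotone, and $L_hu=\operatorname{div}(A\nabla u)+O(h^2)$ locally uniformly for $u\in C^4(\R^d)$.
\end{theorem}
\begin{proof}
Let $A\in\mathcal U_m$. For small $\varepsilon>0$, Theorem \ref{thm:decomp} applies to $A-\varepsilon\sum_eee^T$. Hence $A=\sum_ec_e\,ee^T$ with all $c_e>0$. The map $\ell$ is injective, so the function
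\[
B\mapsto\sum_e\exp(e^TBe)-A:B=\sum_e\big(\exp(e^TBe)-c_e\,e^TBe\big)
\]
is coercive on $\Sym$ and has a positive definite Hessian. Its unique critical point $B(A)$ is real analytic in $A$ by the implicit function theorem. The equation for the critical point is the required decomposition, with $w_e(A)=\exp(e^TB(A)e)$.

Symmetry and monotonicity of $L_h$ are clear from its definition. The term of $L_hu$ with index $e$ is the central difference approximation of $(e\cdot\nabla)\big(w_e(A)\,e\cdot\nabla u\big)$, which is of second order. These expressions add up to $\operatorname{div}(A\nabla u)$.
\end{proof}

\subsection{Degenerate operators}
When $\lambda=0$, the matrix must in general be perturbed before it can be decomposed. The size of the perturbation was studied in two dimensions in \cite{BOZ}. Let $\mathcal K_m$ be the cone of all matrices of the form \eqref{decomp}.

\begin{theorem}\label{thm:degenerate}
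Let $d\geq2$. The least $\varepsilon$ such that $A+\varepsilon I\in\mathcal K_m$ for all $A\in\Sym(0,\Lambda)$ is $\Lambda/(\kappa_m-1)$. Moreover,
\[
\max_{A\in\Sym(0,\Lambda)}\ \min_{\widetilde A\in\mathcal K_m}\|A-\widetilde A\|=\frac{\Lambda}{\kappa_m+1}.
\]
\end{theorem}
\begin{proof}
For $A\in\Sym(0,\Lambda)$, both $A+(\Lambda/\tau)I$ and $\widetilde A:=(\tau A+\Lambda I)/(\kappa_m+1)$ have condition number at most $\kappa_m$. They lie in $\mathcal K_m$ by Theorem \ref{thm:decomp}. Further, $\widetilde A-A=(\Lambda I-2A)/(\kappa_m+1)$ has norm at most $\Lambda/(\kappa_m+1)$.

For the lower bounds, take $A=\Lambda v_*v_*^T$, so that $A:M_*=-\Lambda\mu_*$. If $A+C\in\mathcal K_m$, then \eqref{Mstar} gives $C:M_*\geq\Lambda\mu_*$. It remains to note that $\varepsilon I:M_*=\varepsilon\tau\mu_*$ and $C:M_*\leq\|C\|(\kappa_m+1)\mu_*$.
\end{proof}

\section{Computation of the weights}\label{sec:algorithm}

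Solving \eqref{decomp} directly is a linear program with exponentially many unknowns in $d$. We avoid it by calling Lemma \ref{lem:dual} repeatedly, in the manner of Blackwell's approachability argument \cite{Blackwell}. We count exact real arithmetic operations, comparisons and integer parts, and we count diagonalizations of symmetric matrices separately.

The proof of Lemma \ref{lem:key} needs one diagonalization and at most $2d$ applications of Lemma \ref{lem:vertex}. Each of these consists of at most $d$ moves, and each move costs $O(d^3)$ operations. Lemma \ref{lem:round} costs $O(d^3)$ operations. Thus the vector $e$ in Lemma \ref{lem:dual} is found with one diagonalization and $O(d^5)$ operations.

\begin{theorem}\label{thm:algorithm}
Let $0<\varepsilon\leq1$ and $A\in\Sym((1+\varepsilon)\Lambda/\kappa_m,\Lambda)$. An exact decomposition \eqref{decomp} with at most $d(d+1)/2$ terms and $\sum_ew_e\leq(1+\varepsilon)\Lambda/m^2$ can be computed with $N=\lceil2d^5\kappa_m^2/\varepsilon^2\rceil$ diagonalizations and a number of operations polynomial in $d$, $m$ and $1/\varepsilon$.
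\end{theorem}
\begin{proof}
We may assume that $\Lambda=m^2$. Let $\eta=\varepsilon m^2/(d\kappa_m)$ and $A'=A-\eta I$. Then $A'\in\Sym(m^2/\kappa_m,m^2)$. Set $R_0=0$. For $k=0,\dots,N-1$, let $e^{(k)}$ be the vector of Lemma \ref{lem:dual} for $B=R_k$, and put
\[
R_{k+1}:=R_k+A'-e^{(k)}(e^{(k)})^T.
\]
By \eqref{pucci} and \eqref{dual}, we have $R_k:\big(A'-e^{(k)}(e^{(k)})^T\big)\leq0$. For $e\in Z_m$ we also have $\|A'-ee^T\|_F^2\leq\|A'\|_F^2+|e|^4\leq2d^2m^4$. Hence $\|R_N\|_F^2\leq2Nd^2m^4$, and the choice of $N$ gives $\|R_N/N\|_F\leq\eta/\sqrt d$. By construction,
\[
A=\frac1N\sum_{k=0}^{N-1}e^{(k)}(e^{(k)})^T+C,\qquad C:=\eta I+\frac1NR_N.
\]
The absolute values of the entries in each row of $R_N/N$ add up to at most $\eta$. So $C$ is diagonally dominant with $0\leq C_{ii}\leq2\eta$. Let $b_1,\dots,b_d$ be the canonical basis of $\R^d$, and let $\sigma_{ij}$ be the sign of $C_{ij}$. Then
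\[
C=\sum_i\Big(C_{ii}-\sum_{j\neq i}|C_{ij}|\Big)b_ib_i^T+\sum_{i<j}|C_{ij}|\,(b_i+\sigma_{ij}b_j)(b_i+\sigma_{ij}b_j)^T.
\]
The coefficients are nonnegative, and their sum is at most $\tr C\leq2d\eta\leq\varepsilon m^2$. We multiply these vectors by $m$ and divide their coefficients by $m^2$. This yields \eqref{decomp} with total weight at most $1+\varepsilon$ and at most $N+d^2$ terms. The reduction in the proof of Theorem \ref{thm:decomp} then needs at most $N+d^2$ Gaussian eliminations, each of polynomial size.
\end{proof}

\section{Examples}

Table \ref{tab} lists the threshold of Theorem \ref{thm:main} for the first five widths. The values are the same for all $d\geq2$, and $4m^2+1<\kappa_m<4m^2+2$ for all $m$.

\begin{table}[!ht]
\caption{The largest ellipticity ratio $\kappa_m$ served by the stencil of width $m$.}\label{tab}
\begin{center}
\begin{tabular}{c|ccccc}
\hline
$m$&1&2&3&4&5\\ \hline
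exact&$3+2\sqrt2$&$9+4\sqrt5$&$19+6\sqrt{10}$&$33+8\sqrt{17}$&$51+10\sqrt{26}$\\
rounded&5.828&17.944&37.974&65.985&101.990\\ \hline
\end{tabular}
\end{center}
\end{table}

\subsection{The compact stencil in three dimensions}
The matrix
\[
A=\begin{pmatrix}3&2&2\\2&6&4\\2&4&6\end{pmatrix}
\]
is not diagonally dominant. Its eigenvalues are $2$, $2$ and $11$, so its condition number is below $\kappa_1$. A monotone scheme on the 27-point stencil is
\[
2\delta^2_{(1,1,1)}+2\delta^2_{(0,1,1)}+\delta^2_{(1,0,0)}+2\delta^2_{(0,1,0)}+2\delta^2_{(0,0,1)}.
\]
Its weights add up to $9$, in agreement with the bound $11$ in \eqref{mass}.

\subsection{The compact stencil in high dimensions}
Let $d\geq2$ be a power of two, and let $H$ be Sylvester's Hadamard matrix. It is symmetric with entries $\pm1$, and it satisfies $H^2=dI$ and $\tr H=0$. The matrix $A=I+H/(2\sqrt d)$ has condition number $3$. By Theorem \ref{thm:decomp}, it has a decomposition with vectors in $\{-1,0,1\}^d$, although the absolute off-diagonal row sums grow like $\sqrt d/2$.

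Suppose that every vector in some decomposition of $A$ has at most $k$ nonzero entries. Such vectors satisfy $e^THe\leq k|e|^2$, so
\[
\tfrac12d^{3/2}=A:H\leq k\tr A=kd.
\]
Thus $k\geq\sqrt d/2$. This shows that it is the width of the stencil which is independent of the dimension. Its Euclidean radius has to grow with $d$.

\begin{thebibliography}{99}

\bibitem{BP} K. M. Ball and M. Prodromou, A sharp combinatorial version of Vaaler's theorem, Bull. Lond. Math. Soc. 41 (2009), 853--858.

\bibitem{BS} G. Barles and P. E. Souganidis, Convergence of approximation schemes for fully nonlinear second order equations, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{Blackwell} D. Blackwell, An analog of the minimax theorem for vector payoffs, Pacific J. Math. 6 (1956), 1--8.

\bibitem{BBM} J. F. Bonnans, G. Bonnet and J.-M. Mirebeau, Monotone discretization of anisotropic differential operators using Voronoi's first reduction, Constr. Approx., published online.

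\bibitem{BOZ} J. F. Bonnans, \'E. Ottenwaelter and H. Zidani, A fast algorithm for the two dimensional HJB equation of stochastic control, M2AN Math. Model. Numer. Anal. 38 (2004), 723--735.

\bibitem{BZ} J. F. Bonnans and H. Zidani, Consistency of generalized finite difference schemes for the stochastic HJB equation, SIAM J. Numer. Anal. 41 (2003), 1008--1021.

\bibitem{FM} J. Fehrenbach and J.-M. Mirebeau, Sparse non-negative stencils for anisotropic diffusion, J. Math. Imaging Vision 49 (2014), 123--147.

\bibitem{GJ} D. Greenspan and P. C. Jain, On non-negative difference analogues of elliptic differential equations, J. Franklin Inst. 279 (1965), 360--365.

\bibitem{Kocan} M. Kocan, Approximation of viscosity solutions of elliptic partial differential equations on minimal grids, Numer. Math. 72 (1995), 73--92.

\bibitem{Krylov08} N. V. Krylov, On factorizations of smooth nonnegative matrix-valued functions and on smooth functions with values in polyhedra, Appl. Math. Optim. 58 (2008), 373--392.

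\bibitem{Krylov11} N. V. Krylov, On a representation of fully nonlinear elliptic operators in terms of pure second order derivatives and its applications, J. Math. Sci. (N.Y.) 177 (2011), 1--26.

\bibitem{KT} H.-J. Kuo and N. S. Trudinger, Discrete methods for fully nonlinear elliptic equations, SIAM J. Numer. Anal. 29 (1992), 123--135.

\bibitem{McShane} E. J. McShane, Extension of range of functions, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{Mirebeau} J.-M. Mirebeau, Minimal stencils for discretizations of anisotropic PDEs preserving causality or the maximum principle, SIAM J. Numer. Anal. 54 (2016), 1582--1611.

\bibitem{MW} T. S. Motzkin and W. Wasow, On the approximation of linear elliptic differential equations by difference equations with positive coefficients, J. Math. Physics 31 (1953), 253--259.

\bibitem{NSZ} M. Neilan, A. J. Salgado and W. Zhang, Numerical analysis of strongly nonlinear PDEs, Acta Numer. 26 (2017), 137--303.

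\bibitem{NH} C. Ngo and W. Huang, Monotone finite difference schemes for anisotropic diffusion problems via nonnegative directional splittings, arXiv:1503.08177.

\bibitem{Reisinger} C. Reisinger, The non-locality of Markov chain approximations to two-dimensional diffusions, arXiv:1605.06348.

\bibitem{Weickert} J. Weickert, Anisotropic Diffusion in Image Processing, Teubner, Stuttgart, 1998.

\end{thebibliography}
\end{document}
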